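# A one-page proof of the Lin–Han theorem on regression-adjusted imputation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result of Lin and Han (arXiv:2212.05424, Theorems 3.1 and 3.2) states that regression-adjusted imputation by a linear smoother is doubly robust and semiparametrically efficient for the average treatment effect. We give a one-page proof based on a single identity. The only limit theorems used are the i.i.d. law of large numbers and central limit theorem. The efficiency theorem, including variance estimation, is proved in full and with one of its assumptions deleted. We also show that one half of the double robustness theorem is false as stated, and we prove it under a necessary and sufficient additional condition.

## 1. Previous work and what is new

**Known results.** Abadie and Imbens [1, 2] proved asymptotic normality of bias-corrected nearest-neighbour matching. Lin, Ding and Han [9] proved its double robustness and efficiency when the number of matches diverges. Lin and Han [LH] extended this to general smoothing weights. All references to [LH] below are to the arXiv version.

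The proof in [LH] is the only one I know at this generality. It uses three separate decompositions of the estimator. Its efficiency part needs:

- a conditional Lindeberg–Feller theorem, with a verification of Lindeberg's condition (Lemma A.1);
- an asymptotic independence argument taken from [1];
- convergence of a random normalising variance (Lemma A.2);
- a Taylor bound on the bias (Lemma A.3);
- a further argument for the variance estimator, for which it refers to [9].

The martingale method of [3] avoids the independence argument, but still needs a Lindeberg-type condition and the limit of the random variance. Later work treats particular estimators. Cattaneo, Han and Lin [4] obtain asymptotic linearity for rank-based matching, keeping the higher-moment and nondegeneracy assumptions of [LH]. Han and Ding [7] treat least-squares sieve imputation through its normal equations, which general weights do not satisfy.

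**What is new.**

1. Of the five ingredients above, only the Taylor bound remains. One conditional second-moment computation, equation (5), replaces the other four. The three decompositions are replaced by one identity, equation (2).
2. Theorem 3.2 of [LH] is proved without its Assumption 3.5. Neither moments of order above two nor a lower bound on the noise variance are needed.
3. The "correct weights" half of Theorem 3.1 is proved in full. The "correct outcome model" half is false as stated. I give a counterexample and a sharp repair.

**Credit for the tools.** Passing from row sums to column sums of the weights, and bounding the bias by Taylor's formula, come from [1, 2] and are also used in [9] and [LH]. The score $\phi$ below is that of Robins, Rotnitzky and Zhao [11]. Comparing estimated weights with the true inverse propensities through a conditional variance is a familiar device for cross-fitted and balancing estimators [5, 8]. I claim none of these tools as new. No result of these papers is assumed below.

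I do not revisit the cross-fitted variant in [LH], or the verification of the hypotheses for particular smoothers.

## 2. The theorem

### Setting

Throughout we make Assumption 3.1 of [LH]:

- The observations $(X_i,D_i,Y_i)$, $i\le n$, are i.i.d. copies of $(X,D,Y)\in\mathbb R^d\times\{0,1\}\times\mathbb R$, with $Y=Y(D)$.
- Given $X$, the treatment $D$ is independent of $(Y(0),Y(1))$, and $e(X)=P(D=1\mid X)$ lies in $(\eta,1-\eta)$ for a constant $\eta>0$.
- For $\omega=0,1$, the regression $\mu_\omega(X)=E[Y(\omega)\mid X]$ is square integrable, and $\operatorname{Var}(Y(\omega)\mid X)\le C$.

The target is $\tau=E[Y(1)-Y(0)]$. Let $w_{ij}$ be the weight of unit $j$ in imputing the missing outcome of unit $i$. The weights may be negative, and $w_{ij}=0$ when $D_i=D_j$. Let $\hat\mu=(\hat\mu_0,\hat\mu_1)$ be regression estimates, which may be fitted on the same sample. With $s_i=2D_i-1$, the estimator is

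$$
\hat\tau=\frac1n\sum_i s_i\Big[Y_i-\sum_j w_{ij}\big\{Y_j+\hat\mu_{D_j}(X_i)-\hat\mu_{D_j}(X_j)\big\}\Big].\tag{1}
$$

For a vector $a=(a_1,\dots,a_n)$, write $\mathbb P_na=n^{-1}\sum_i a_i$ and $\|a\|_n=(\mathbb P_na^2)^{1/2}$. Products of vectors are coordinatewise. For a pair of functions $h=(h_0,h_1)$, let $\|h\|_\infty$ be the larger of their sup norms on the support of $X$. Define

$$
R_i=\sum_jw_{ij},\qquad K_i=\sum_jw_{ji},\qquad
\alpha_i=\frac{D_i}{e(X_i)}+\frac{1-D_i}{1-e(X_i)},\qquad
\delta_i=1+K_i-\alpha_i .
$$

Thus $\delta_i$ is the total weight of unit $i$ minus its true inverse propensity. Note that $|\delta_i-K_i|\le1/\eta$.

For a pair of functions $m=(m_0,m_1)$, put

$$
\begin{aligned}
\phi_i(m)&=m_1(X_i)-m_0(X_i)+s_i\alpha_i\{Y_i-m_{D_i}(X_i)\},\\
\hat\phi_i&=\hat\mu_1(X_i)-\hat\mu_0(X_i)+s_i(1+K_i)\{Y_i-\hat\mu_{D_i}(X_i)\}.
\end{aligned}
$$

Hahn's efficiency bound [6] is $\sigma^2=E[(\phi_1(\mu)-\tau)^2]$. The variance estimator of [LH] is $\hat\sigma^2=\|\hat\phi-\hat\tau\|_n^2$.

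Let $\mathcal F$ be the σ-field generated by $(X_i,D_i)_{i\le n}$ and any auxiliary randomisation independent of the sample.

### Conditions

**(Row)** $\|1-R\|_n=o_P(1)$.

**(Col)** $\|\delta\|_n=o_P(1)$.

**(Lim)** $\|\hat\mu-\bar\mu\|_\infty=o_P(1)$ for a nonrandom pair $\bar\mu$, possibly depending on $n$, with $E[\bar\mu_\omega(X)^2]=O(1)$.

**(Out)** $\|\hat\mu-\mu\|_\infty=o_P(1)$, the weights are $\mathcal F$-measurable, and $\mathbb P_n|K|=O_P(1)$.

**(Loc)** $\|1-R\|_n=o_P(n^{-1/2})$, and for some $k\ge1$,

$$
\sum_{\ell=1}^kH_\ell\Delta_\ell=o_P(n^{-1/2}),\qquad\text{where }\ \Delta_\ell=\frac1n\sum_{i,j}|w_{ij}|\,|X_i-X_j|^\ell .
$$

Here $H_\ell$ is the largest sup norm of an order-$\ell$ partial derivative of $\hat\mu_0-\mu_0$ or $\hat\mu_1-\mu_1$. As in the Taylor step of [LH], the $k$-fold differentiability and the bound $H_k$ are understood to hold along segments joining points of the support.

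**These conditions follow from those of [LH].** Their Assumption 3.2(i) makes the units exchangeable. Each sample average above therefore has the same expectation as its first term, and Markov's inequality gives the following.

- Assumption 3.2(ii), $E[(1-R_1)^2]\to0$, implies (Row).
- Assumption 3.3 consists of (Lim) and $E[\delta_1^2]\to0$. The latter implies (Col).
- Assumption 3.4 is (Out), with the stronger requirement $E|K_1|=O(1)$.
- Assumption 3.6 gives $E[(1-R_1)^2]=o(1/n)$, $H_\ell=O_P(n^{-\gamma_\ell})$ and $E\Delta_\ell=o(n^{\gamma_\ell-1/2})$ for $\ell\le k$, where $\gamma_k=0$. These imply (Loc).

### Statement

**Theorem.**

**(a)** Under (Row), (Col) and (Lim), $\hat\tau\to\tau$ in probability.

**(b)** Under (Row), (Out) and $\max_i|K_i|=o_P(n)$, $\hat\tau\to\tau$ in probability.

**(c)** Under (Col), (Out) and (Loc),

$$
\hat\tau=\mathbb P_n\phi(\mu)+o_P(n^{-1/2}),\qquad
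\sqrt n(\hat\tau-\tau)\xrightarrow{d}N(0,\sigma^2),\qquad
\hat\sigma^2\xrightarrow{p}\sigma^2 .
$$

Part (c) contains Theorem 3.2 of [LH]. Parts (a) and (b) give their Theorem 3.1, except for the condition on $\max_i|K_i|$. Section 4 shows that this condition cannot be omitted.

## 3. Proof

Take $m=\bar\mu$ in (a), and $m=\mu$ in (b) and (c). Put

$$
h=\hat\mu-m,\qquad u_i=Y_i-m_{D_i}(X_i),\qquad v_i=m_{1-D_i}(X_i),\qquad \phi=\phi(m).
$$

The triples $(u_i,v_i,\phi_i)$ are i.i.d. with bounded second moments, so $\|u\|_n$ and $\|v\|_n$ are $O_P(1)$. Since

$$
E[s_i\alpha_iu_i\mid X_i]=(\mu_1-m_1)(X_i)-(\mu_0-m_0)(X_i),
$$

we have $E\phi_i=\tau$. Hence $\mathbb P_n\phi=\tau+o_P(1)$ by Chebyshev's inequality.

**Step 1: the identity.** When $w_{ij}\ne0$, we have $s_i=-s_j$, and the expression in braces in (1) equals $v_i+u_j+h_{D_j}(X_i)-h_{D_j}(X_j)$. Also $s_i(Y_i-v_i)=m_1(X_i)-m_0(X_i)+s_iu_i$. After substitution, $u_i$ has total coefficient $s_i(1+K_i)/n=s_i(\alpha_i+\delta_i)/n$. Therefore

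$$
\hat\tau=\mathbb P_n\phi
+\underbrace{\mathbb P_n[s\delta u]}_{T_1}
+\underbrace{\mathbb P_n[s(1-R)v]}_{T_2}
+\underbrace{\frac1n\sum_{i,j}s_iw_{ij}\{h_{D_j}(X_j)-h_{D_j}(X_i)\}}_{T_3}.\tag{2}
$$

**Step 2: the terms $T_2$ and $T_3$.** By Cauchy–Schwarz, $|T_2|\le\|1-R\|_n\|v\|_n$. Summing the first half of $T_3$ over $i$ and the second half over $j$ gives

$$
|T_3|\le\|h\|_\infty\,(\mathbb P_n|K|+\mathbb P_n|R|).
$$

In all three parts (Row) holds and $\|h\|_\infty=o_P(1)$. Also $\mathbb P_n|K|=O_P(1)$, either by (Out) or because $\mathbb P_n|K|\le\|\delta\|_n+1/\eta$. Thus

$$
\hat\tau=\tau+T_1+o_P(1).\tag{3}
$$

Since $|T_1|\le\|\delta\|_n\|u\|_n$, this proves **(a)**.

Under (Loc), with $m=\mu$, Taylor's formula at $X_i$ gives

$$
|h_\omega(X_j)-h_\omega(X_i)|\le d^{k/2}\sum_{\ell=1}^kH_\ell|X_i-X_j|^\ell .
$$

So $|T_3|\le d^{k/2}\sum_\ell H_\ell\Delta_\ell$, and (2) becomes

$$
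\hat\tau=\mathbb P_n\phi+T_1+o_P(n^{-1/2}).\tag{4}
$$

**Step 3: the term $T_1$.** Assume (Out), so that $m=\mu$. Given $\mathcal F$, the $s_i\delta_i$ are constants, and the $u_i$ are independent and centred with variances at most $C$. Hence

$$
E[nT_1^2\mid\mathcal F]=E\big[\|\delta u\|_n^2\mid\mathcal F\big]\le C\|\delta\|_n^2.\tag{5}
$$

A nonnegative $Z_n$ with $E[Z_n\mid\mathcal F]=o_P(1)$ is itself $o_P(1)$, because $P(Z_n>t)\le E\min\{1,E[Z_n\mid\mathcal F]/t\}$.

In (b), $\|\delta\|_n^2/n\le(\max_i|\delta_i|/n)\,\mathbb P_n|\delta|=o_P(1)$. So $T_1=o_P(1)$ by (5), and (3) proves **(b)**.

In (c), (5) and (Col) give both $\sqrt n\,T_1=o_P(1)$ and $\|\delta u\|_n=o_P(1)$. The first of these, with (4), gives the claimed expansion. The i.i.d. central limit theorem for $\mathbb P_n\phi$ then gives the normal limit.

**Step 4: the variance estimator.** By definition,

$$
\hat\phi_i-\phi_i=s_i\delta_iu_i+h_1(X_i)-h_0(X_i)-s_i(\alpha_i+\delta_i)h_{D_i}(X_i).
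$$

The triangle inequality yields

$$
\big|\hat\sigma-\|\phi-\tau\|_n\big|\le\|\delta u\|_n+\|h\|_\infty\big(2+\eta^{-1}+\|\delta\|_n\big)+|\hat\tau-\tau|=o_P(1).
$$

Finally, $\|\phi-\tau\|_n^2\to\sigma^2$ by the law of large numbers. This proves **(c)**. ∎

## 4. The condition in (b) is necessary

Nothing in this section is used in the proof above.

### A counterexample

Theorem 3.1 of [LH] asserts consistency under their Assumptions 3.1, 3.2 and 3.4 alone. The following example satisfies all three.

Let $X\sim\mathrm{Unif}[0,1]$, $D\sim\mathrm{Bernoulli}(1/2)$ and $Y\sim N(0,1)$ be independent, with $Y(0)=Y(1)=Y$. Then $\tau=0$. Take $\hat\mu=\mu=0$. Set $w_{ij}=1$ if $j$ has the largest covariate in the group opposite to $i$, and $w_{ij}=0$ otherwise. Ties have probability zero and may be split equally.

These weights do not depend on the outcomes or on the ordering of the sample. We have $E[(1-R_1)^2]=2^{1-n}$, the probability that the opposite group is empty. Also $E|K_1|=ER_1\le1$. So the three assumptions hold.

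Given $\mathcal F$, the estimator $\hat\tau=\mathbb P_n[s(1+K)Y]$ is centred normal. When the group sizes $n_0,n_1$ are positive, its conditional variance is

$$
\frac{n-2+(1+n_0)^2+(1+n_1)^2}{n^2}\xrightarrow{p}\frac12 .
$$

Thus $\hat\tau\xrightarrow{d}N(0,1/2)$, and $\hat\tau$ is inconsistent.

The gap in [LH] is at the third term in Part II of the proof of Theorem 3.1. There a weak law is applied to a weighted sum whose individual weights need not be negligible.

### Sharpness

Assumption 3.5 of [LH] was not needed for the theorem, but it yields a converse. It states that, for some $b>0$ and $p>2$ and for $\omega=0,1$,

$$
\operatorname{Var}(Y(\omega)\mid X)\ge b,\qquad E\big[|Y(\omega)-\mu_\omega(X)|^p\mid X\big]\ \text{is bounded}.\tag{6}
$$

**Proposition.** Assume (6), (Row) and (Out).

1. $\hat\tau$ is consistent if and only if $\max_i|K_i|=o_P(n)$.
2. If (Loc) also holds, then $\hat\tau=\mathbb P_n\phi(\mu)+o_P(n^{-1/2})$ if and only if (Col) holds.

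The first statement parallels Pruitt's criterion [10] for the weak law with nonrandom weights.

*Proof.* The theorem gives sufficiency. For necessity, take $m=\mu$. Let $c_1,\dots,c_n$ be $\mathcal F$-measurable, and put $S=\sum_ic_iu_i$ and $V=\sum_ic_i^2$.

The Marcinkiewicz–Zygmund inequality states that $E|\sum_i\xi_i|^p\le B_p\,E[(\sum_i\xi_i^2)^{p/2}]$ for independent centred $\xi_i$, where $B_p$ depends only on $p$. Applied conditionally, together with Minkowski's inequality and (6), it gives $E[|S|^p\mid\mathcal F]\le(C'V)^{p/2}$ for a constant $C'$. By Hölder's inequality,

$$
bV\le E[S^2\mid\mathcal F]\le\tfrac12bV+C'V\,P\big(S^2>\tfrac12bV\mid\mathcal F\big)^{1-2/p}.
$$

On $\{V>0\}$, the last probability is therefore at least a constant $q>0$. Hence $qP(V>t)\le P(S^2>bt/2)$ for every $t>0$. So $S=o_P(1)$ forces $V=o_P(1)$.

For statement 1, note that (3) was derived without the condition on $\max_i|K_i|$. Consistency therefore gives $T_1=o_P(1)$. Taking $c_i=s_i\delta_i/n$ gives $(\max_i|\delta_i|/n)^2\le V=o_P(1)$, and so $\max_i|K_i|=o_P(n)$.

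For statement 2, the expansion and (4) give $\sqrt n\,T_1=o_P(1)$. Taking $c_i=s_i\delta_i/\sqrt n$ gives $\|\delta\|_n^2=V=o_P(1)$. ∎

**Remark.** The added condition is mild. It follows from (Col), since $\max_i|\delta_i|\le\sqrt n\,\|\delta\|_n$. It also holds whenever the largest weight in a row tends to zero on average, since

$$
\frac1n\max_j|K_j|\le\frac1n\sum_i\max_j|w_{ij}|.
$$

This covers, for example, matching with a diverging number of equally weighted neighbours, and forests whose minimum leaf size diverges.

## References

[LH] Z. Lin and F. Han. On regression-adjusted imputation estimators of the average treatment effect. arXiv:2212.05424, 2022.

[1] A. Abadie and G. W. Imbens. Large sample properties of matching estimators for average treatment effects. *Econometrica* 74 (2006), 235–267.

[2] A. Abadie and G. W. Imbens. Bias-corrected matching estimators for average treatment effects. *J. Bus. Econom. Statist.* 29 (2011), 1–11.

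[3] A. Abadie and G. W. Imbens. A martingale representation for matching estimators. *J. Amer. Statist. Assoc.* 107 (2012), 833–843.

[4] M. D. Cattaneo, F. Han and Z. Lin. On Rosenbaum's rank-based matching estimator. arXiv:2312.07683, 2023.

[5] V. Chernozhukov, D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey and J. Robins. Double/debiased machine learning for treatment and structural parameters. *Econom. J.* 21 (2018), C1–C68.

[6] J. Hahn. On the role of the propensity score in efficient semiparametric estimation of average treatment effects. *Econometrica* 66 (1998), 315–331.

[7] F. Han and P. Ding. Imputation is all you need: double robustness, semiparametric efficiency, and automatic covariate balance for estimating the average treatment effect. arXiv:2609.38692, 2026.

[8] D. A. Hirshberg and S. Wager. Augmented minimax linear estimation. *Ann. Statist.* 49 (2021), 3206–3227.

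[9] Z. Lin, P. Ding and F. Han. Estimation based on nearest neighbor matching: from density ratio to average treatment effect. *Econometrica* 91 (2023), 2187–2217.

[10] W. E. Pruitt. Summability of independent random variables. *J. Math. Mech.* 15 (1966), 769–776.

[11] J. M. Robins, A. Rotnitzky and L. P. Zhao. Estimation of regression coefficients when some regressors are not always observed. *J. Amer. Statist. Assoc.* 89 (1994), 846–866.
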